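\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\e{{\rm e}}
\def\cF{{\cal F}}
\def\eps{\varepsilon}

\begin{document}
\title{On the lifetime of a Brownian forager\\ in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_t$ be the volume of the Wiener sausage of radius one in $\R^d$ and $T_m:=\inf\{t\,;\,mV_t<t\}$. This is the lifetime of a forager that stores all the food it finds. For $d\geq3$ there is a critical value of $m$. We show that at this value $\P(T_m>t)\sim Ct^{-1/2}$ if $d\geq4$, whereas $\P(T_m>t)=t^{-1/2}\exp\big((2\sqrt2/\pi+o(1))\sqrt{\log t}\big)$ if $d=3$. We also find the behaviour of the survival probability and of the mean lifetime near the critical point. In the plane the lifetime is of order $\e^{2\pi m}$, and its limit law is that of a first passage time of the renormalized self-intersection local time.
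\end{abstract}

\section{Introduction}

An animal wanders through a region where food is spread evenly and never grows back. It collects whatever comes within reach, burns food at a constant rate, keeps the surplus, and dies when its stock runs out. This model is due to P.~Krapivsky, see \cite{RSV}. Randon-Furling, Salminen and Vallois \cite{RSV} solved it for Brownian motion on the line with food on one side of the origin. The food collected is then the running maximum, the law of the lifetime goes back to Doney \cite{Don}, and \cite{RSV} gives the joint density of the time and the place of death. The authors also ask what happens when there is food on both sides, so that the maximum is replaced by the range.

Here we put food everywhere and let the animal live in $\R^d$, $d\geq2$; the line is not considered. The range becomes the volume $V_t$ of the Wiener sausage. If a unit volume of food lasts for $m$ units of time, the lifetime is
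\begin{equation}\label{Tm}
T_m:=\inf\{t\,;\,mV_t<t\}.
\end{equation}
The future of the stock now depends on the whole shape of the depleted region, and there is no underlying one-dimensional L\'evy process.

For $d\geq3$ the volume grows like $\kappa t$, with $\kappa$ the capacity of the unit ball, and the behaviour changes at $m_c=1/\kappa$. At this point one has to find the probability that the Wiener sausage stays ahead of its law of large numbers up to time $t$. Our main result is that
$$
\P(V_s\geq\kappa s\ \text{for all } s\leq t)=
\begin{cases}
t^{-1/2}\exp\Big(\big(\tfrac{2\sqrt2}{\pi}+o(1)\big)\sqrt{\log t}\Big),& d=3,\\[1mm]
(C_d+o(1))\,t^{-1/2},& d\geq4.
\end{cases}
$$
Thus, in three dimensions, the classical decay $t^{-1/2}$ is corrected by a factor larger than every power of $\log t$, although the rescaled stock converges to Brownian motion.

The Wiener sausage has a large literature. We rely on the asymptotics of the mean volume, due to Spitzer \cite{Spi}, and on the fluctuation theorems of Le Gall \cite{LG88}. Functional versions are given in \cite{CH,CSS}; for ranges of random walks see \cite{Bac}. Such theorems do not determine the probability above, to which all time scales between $1$ and $t$ contribute. Foragers in higher dimensions have been studied in physics \cite{BR,RDB} under a different rule, in which the reserve is bounded and death is caused by a single long wait between meals. Persistence over moving boundaries was analyzed for Brownian motion in \cite{Bre,Uch,Nov}. For dependent but stationary increments see \cite{AGP}; the increments of $V$ are not stationary. Closest to us in method are Denisov, Sakhanenko and Wachtel \cite{DSW}. For walks with independent steps they express the tail of a passage time through a slowly varying truncated mean, using optional stopping and the functional central limit theorem. Formula \eqref{qU} below is modelled on theirs. The new points are the control of the self-intersections of a path conditioned to survive, and the evaluation of the slowly varying factor.

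We treat the critical point in Section \ref{S2} and its neighbourhood in Section \ref{S3}. In the latter, the density found in \cite{RSV} reappears as a scaling limit in every dimension $d\geq3$. Section \ref{S4} is devoted to the plane, where there is no critical point and we let $m\to\infty$.

\section{Distribution of $T$ and $B_T$ at the critical point}\label{S2}

Let $B$ be a standard Brownian motion in $\R^d$ started at $0$, with its usual filtration $(\cF_t)$. Write $D(y,r)$ for the closed ball, $|\cdot|$ for volume, and $\omega:=|D(0,1)|$. Put
$$
W_{s,t}:=\bigcup_{s\leq u\leq t}D(B_u,1),\qquad V_{s,t}:=|W_{s,t}|,\qquad W_{s,\infty}:=\bigcup_{t\geq s}W_{s,t}.
$$
A first index equal to $0$ is omitted. The process $V$ is continuous, and by subadditivity $\|V_t\|_p\leq C_pt$ for $t\geq1$ and $p<\infty$. Positive constants $c,C$ may change from line to line.

In this section and the next $d\geq3$. Let
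$$
\kappa:=\frac{2\pi^{d/2}}{\Gamma(d/2-1)},\qquad h(z):=\P(z\in W_\infty)=1\wedge|z|^{2-d},\qquad X_{s,t}:=V_{s,t}-\kappa(t-s).
$$
We use two known facts: $\E V_t/t\to\kappa$, see \cite{Spi}, and the central limit theorem of \cite{LG88} (see also \cite{CH,CSS}),
\begin{equation}\label{CLT}
\frac{X_t}{a(t)}\Rightarrow N(0,1),\qquad
a(t):=\begin{cases}2\sqrt2\,\pi\sqrt{t\log(\e+t)},&d=3,\\ \sigma_d\sqrt t,&d\geq4,\end{cases}
\end{equation}
where $\sigma_d>0$ is a constant. Note that $a(t)/\sqrt t$ is non-decreasing and $a(t)/t$ is decreasing.

The critical lifetime is $T:=T_{1/\kappa}=\inf\{t\,;\,X_t<0\}$. Define
$$
q(t):=\P(T>t),\qquad \Phi_t:=\int_{W_t}h(z-B_t)\,dz,\qquad U(t):=\E(\Phi_T\,;\,T\leq t).
$$
Thus $\Phi_t$ is the conditional mean, given $\cF_t$, of the volume of depleted ground that will be covered again.

\begin{remark}
By Brownian scaling, a forager with reach $\rho$ and parameter $m$ has a lifetime distributed as $\rho^2T_{m\rho^{d-2}}$. Hence nothing is lost by taking $\rho=1$.
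\end{remark}

\begin{theorem}\label{thm1}
Let $d\geq3$ and $t\to\infty$.
\begin{enumerate}
\item[(i)] The function $q$ is regularly varying with index $-1/2$, and
\begin{equation}\label{qU}
q(t)\sim\sqrt{\frac2\pi}\,\frac{U(t)}{a(t)}.
\end{equation}
\item[(ii)] If $d\geq4$, then $0<\E\Phi_T<\infty$ and $q(t)\sim\sqrt{2/\pi}\;\E\Phi_T/(\sigma_d\sqrt t)$.
\item[(iii)] If $d=3$, then
$$
q(t)=t^{-1/2}\exp\Big(\Big(\frac{2\sqrt2}\pi+o(1)\Big)\sqrt{\log t}\Big).
$$
\item[(iv)] Under $\P(\,\cdot\,|\,T>t)$, and for locally uniform convergence of paths,
$$
\Big(\big(X_{tu\wedge T}/a(t)\big)_{u\geq0},\ T/t,\ \big(B_{tu}/\sqrt t\big)_{u\geq0}\Big)\Rightarrow({\bf e},\zeta,B').
$$
Here ${\bf e}$ is a positive It\^o excursion conditioned on its length $\zeta$ exceeding $1$, so that $\P(\zeta>r)=r^{-1/2}$ for $r\geq1$, and $B'$ is an independent Brownian motion in $\R^d$.
\end{enumerate}
\end{theorem}

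\begin{corollary}\label{cor1}
The place of death satisfies $\P(|B_T|>r)\sim\E|B_1|\;q(r^2)$ as $r\to\infty$.
\end{corollary}

\begin{remark}
Here is a heuristic explanation of (iii), which is not used in the proof. For $d=3$ one has $\E X_t\sim4\sqrt{2\pi t}$. This amounts to $c(t)=2/\sqrt{\pi\log t}$ standard deviations and is invisible in \eqref{CLT}. The persistence exponent of Brownian motion above the curve $-c\sqrt t$, found in \cite{Bre}, is $\frac12-c/\sqrt{2\pi}+O(c^2)$. Adding up the gain over all scales gives $\int^tc(s)\,ds/(\sqrt{2\pi}\,s)\approx\frac{2\sqrt2}\pi\sqrt{\log t}$. We do not determine the lower order terms in the exponent in (iii).
\end{remark}

\noindent{\it The proof of Theorem \ref{thm1}} runs from Lemma \ref{overlap} to Proposition \ref{incr}. We begin with the interaction between past and future. Let $J_s:=|W_s\cap W_{s,\infty}|$. Inclusion and exclusion give, for $s\leq t$,
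\begin{equation}\label{sub}
X_s+X_{s,t}-J_s\leq X_t\leq X_s+X_{s,t}-\omega.
\end{equation}
For a bounded Borel set $A$ put
$$
G(A):=\sup_y\int_Ah(z-y)\,dz,\qquad G^R(A):=\sup_y\int_{A\cap D(y,R)}h(z-y)\,dz .
$$
These set functions are monotone, subadditive and translation invariant. With $G_t:=G(W_t)$ we have $\Phi_s\leq G_t$ for $s\leq t$. Let $b(t):=t^{1/2}$ if $d=3$ and $b(t):=t^{1/4}$ if $d\geq4$. In both cases $b(t)=o(a(t))$.

\begin{lemma}\label{overlap}
For $p\geq1$ and $t\geq1$,
$$
\E(J_t^p\,|\,\cF_t)\leq C_pG_t^p,\qquad \|G_t\|_p\leq C_pb(t).
$$
If $d=3$ and $1\leq R\leq\sqrt t$, then $\|G^R(W_t)\|_p\leq C_pt^{1/4}R^{1/2}$.
\end{lemma}

\begin{proof}
The process $|A\cap W_t|$ is continuous, non-decreasing and initially at most $G(A)$. Its conditional mean increase after any stopping time is at most $G(A)$. Hence $\P(|A\cap W_\infty|>(2k+1)G(A))\leq2^{-k}$, and
\begin{equation}\label{energy}
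\E|A\cap W_\infty|^p\leq C_pG(A)^p.
\end{equation}
The first claim follows from the Markov property.

For the others we may take $p\geq4$. Let $N(r):=\sup_y|W_t\cap D(y,r)|$ for $1\leq r\leq2\sqrt t$. Put $s_i:=ir^2$ and $\Delta_i:=\sup_{s_{i-1}\leq u\leq s_i}|B_u-B_{s_i}|$. If the sausage first meets $D(y,r)$ during $[s_{i-1},s_i]$, then
$$
|W_t\cap D(y,r)|\leq V_{s_{i-1},s_i}+|W_{s_i,\infty}\cap D(B_{s_i},\Delta_i+3r)|.
$$
The right side does not depend on $y$. Its $L^p$ norm is at most $C_pr^2$, by \eqref{energy} and the bound $G(D(0,\rho))\leq C\rho^2$. Taking the maximum over the $\lceil t/r^2\rceil$ possible indices yields
$$
\|N(r)\|_p\leq C_pr^2(t/r^2)^{1/4}.
$$
For $1\leq R\leq\sqrt t$ we have $G^R(W_t)\leq C\sum_{1\leq2^j\leq2R}2^{-j(d-2)}N(2^j)$. The norm of this sum is at most $C_pt^{1/4}R^{1/2}$ if $d=3$, and at most $C_pt^{1/4}$ if $d\geq4$. Finally, $G_t\leq G^{\sqrt t}(W_t)+t^{1-d/2}V_t$.
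\end{proof}

A centred, discrete-time form of the next decomposition is used in \cite{CSS}, following \cite{LG88}, to study the variance of $V_t$.

\begin{lemma}\label{mart}
The process $M_t:=X_t-\Phi_t$ is a continuous martingale with $M_0=0$, and
\begin{equation}\label{OS}
U(t)=\E(X_t-\Phi_t\,;\,T>t).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_t:=V_t-J_t=|W_\infty\setminus W_{t,\infty}|$. The increment $A_t-A_s=|W_{s,\infty}\setminus W_{t,\infty}|$ is non-negative, independent of $\cF_s$, and distributed as $A_{t-s}$. So $\E A_t$ is linear in $t$, and it equals $\kappa t$ because $\E J_t=o(t)$. Since $M_t=\E(A_t|\cF_t)-\kappa t$, the martingale property follows. Continuity follows from that of $V$, as $h$ is bounded and Lipschitz. To get \eqref{OS}, stop at $T\wedge t$ and use $X_T=0$.
\end{proof}

\begin{lemma}\label{FCLT}
For $p\geq1$ and $t\geq1$ we have $\|\sup_{s\leq t}|X_s|\|_p\leq C_pa(t)$. As $t\to\infty$, the process $(X_{tu}/a(t),B_{tu}/\sqrt t)_{u\geq0}$ converges in law to a pair $(\beta,B')$ of independent Brownian motions in $\R$ and $\R^d$.
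\end{lemma}

\begin{proof}
Take $p\geq4$. If $Z,Z'$ are independent with the same law, the inequality $|z+z'|^p\leq|z|^p+|z'|^p+C_p(|z|^{p-1}|z'|+|z||z'|^{p-1})$ gives
$$
\|Z+Z'\|_p\leq2^{1/p}\|Z\|_p+C_p\|Z\|_1.
$$
By \eqref{CLT} and H\"older's inequality, for each $\eta>0$ there is $L$ such that $\|X_t\|_1\leq La(t)+\eta\|X_t\|_p$ for all $t\geq1$. With \eqref{sub} and Lemma \ref{overlap} we obtain $\|X_{2t}\|_p\leq1.3\,\|X_t\|_p+C_pa(t)$. As $a(2t)\geq\sqrt2\,a(t)$, iteration gives $\|X_t\|_p\leq C_pa(t)$. The bound on the supremum follows from $|X_s|\leq|M_s|+G_t$ and Doob's inequality.

By \eqref{sub}, the increments of $X_{t\cdot}/a(t)$ over fixed intervals $[u_i,u_{i+1}]$ differ from the independent variables $X_{tu_i,tu_{i+1}}/a(t)$ by terms tending to $0$ in probability. Cut $[0,1]$ into $N$ equal intervals. By \eqref{sub} and the fourth moment bound, the probability of an oscillation larger than $\eta$ on one of them is at most $C\eta^{-4}N^{-1}+o(1)$. The same applies on any bounded interval, and this proves tightness. Any limit of the pair is continuous and has independent increments, so it is Gaussian. Its first component is a Brownian motion by \eqref{CLT}. The components are uncorrelated, because $X$ is unchanged when $B$ is replaced by $-B$.
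\end{proof}

For use in Section \ref{S3} we allow an extra initial stock $x\geq0$ and a drift $\delta\in\R$. Put
$$
Y_t:=x+X_t+\delta t,\qquad T^{x,\delta}:=\inf\{t\,;\,Y_t<0\},\qquad q_{x,\delta}(t):=\P(T^{x,\delta}>t).
$$
Then $T_m=T^{0,\delta}$ with $\delta=\kappa-1/m$. We have $q_{x,\delta}(t)>0$, since $Y_0>0$ and $V_s$ is an unbounded random variable for each $s>0$. Let $\xi_\delta$ be the solution of
\begin{equation}\label{xi}
|\delta|\,\xi_\delta=a(\xi_\delta),
\end{equation}
with $\xi_0:=\infty$. Thus $t\leq\xi_\delta$ if and only if $|\delta|t\leq a(t)$.

\begin{lemma}\label{touch}
Almost surely, $T^{0,\delta}\to T$ as $\delta\to0$.
\end{lemma}

\begin{proof}
It suffices to show that $T':=\inf\{t\,;\,X_t\leq0\}$ equals $T$ almost surely. Fix $0<s<\omega/\kappa$, so that $s<T'$. Consider the event that $(B_{s-u}-B_s)_{u\leq r^2}$ passes within distance $r/2$ of every point of the sphere $\partial D(0,r)$. Its probability is positive and the same for all small $r$. By Blumenthal's law it occurs almost surely for some $r\leq1\wedge\sqrt s$, and then $D(B_s,1+r/2)\subset W_s$. So there is an $\cF_s$-measurable $\rho>0$ with $D(B_s,1+\rho)\subset W_s$.

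Let $s+\theta$ be the first time after $s$ at which $B$ is at distance $\rho$ from $B_s$. On $[s,s+\theta]$ the sausage does not grow and $X$ is strictly decreasing. Afterwards,
$$
X_{s+\theta+u}=\hat X_u-\kappa\theta,\qquad \hat X_u:=|W_s\cup W_{s+\theta,s+\theta+u}|-\kappa(s+u).
$$
Given $\cF_s$, the variable $\theta$ has no atoms and, by rotation invariance and the strong Markov property, is independent of $\hat X$. If $T'<T$, then $\kappa\theta$ is a local minimum value of $\hat X$ on $[0,\infty)$. There are only countably many such values, so this event has probability zero.
\end{proof}

The next proposition is the central estimate. It says that conditioning on survival does not inflate the overlap between past and future. Its second step is in the spirit of Lawler's separation lemma \cite{Law}. Write $\bar X_t:=\sup_{s\leq t}X_s$ and $B_t^*:=\sup_{s\leq t}|B_s|$.

\begin{proposition}\label{apriori}
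There are $C,\delta_0>0$ such that, for $x\geq0$, $|\delta|\leq\delta_0$ and $1\leq t\leq\xi_\delta$,
\begin{gather}
q_{x,\delta}(s)\leq C(t/s)^{3/4}q_{x,\delta}(t),\qquad 0<s\leq t,\label{doub}\\
\E\Big(\frac{\bar X_t^4}{a(t)^4}+\frac{G_t^4}{b(t)^4}+\frac{(B_t^*)^4}{t^2}\ ;\ T^{x,\delta}>t\Big)\leq Cq_{x,\delta}(t).\label{mom}
\end{gather}
\end{proposition}

\begin{proof}
In this proof we drop the indices $x,\delta$ from $T$ and $q$. All estimates are uniform in $x\geq0$ and $|\delta|\leq1$. Put
$$
F(t):=t^{3/4}q(t),\qquad Q(t):=t^{-3/4}\sup_{s\leq t}F(s).
$$

{\it Step 1: \eqref{mom} holds with $Q(t)$ on the right.} Split $[0,t]$ into blocks $[s/2,s]$, with $s=2^{-k}t\geq2$, and an initial block of length less than $2$. Since $G(W_{s/2,s})$ is independent of $\cF_{s/2}$,
$$
\|G(W_{s/2,s}){\bf 1}_{\{T>t\}}\|_4\leq Cb(s)q(s/2)^{1/4}\leq Cb(t)\,(s/t)^{\frac14-\frac3{16}}\,Q(t)^{1/4}.
$$
These bounds are summable. The initial block contributes at most a constant. This is at most $Cb(t)Q(t)^{1/4}$, because $T\geq\omega/(\kappa+1)$ implies $Q(t)\geq ct^{-3/4}$. Subadditivity gives the bound for $G_t$. The variables $\bar X_t$ and $B^*_t$ are also bounded by the sums of their analogues over the blocks, and the same argument applies.

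It remains to show that $Q\leq Cq$ on $[1,\xi_\delta]$. Call $t$ {\it good} if $Q(t)\leq2q(t)$.

{\it Step 2: at a large good time, $\P(Y_t>a(t)/16\,|\,T>t)\geq1/2$.} For good $t$ we have $q(t/2)\leq Q(t/2)\leq4q(t)$. By Step 1 and Lemma \ref{overlap},
\begin{equation}\label{Jb}
\E(J_{t/2}\,|\,T>t/2)+\E(J_t\,|\,T>t)\leq Cb(t).
\end{equation}
Suppose that $T>t$, $Y_t\leq a(t)/16$ and $J_{t/2}\leq a(t)/16$. By \eqref{sub}, $X_{t/2,t}/a(t)$ then lies in an $\cF_{t/2}$-measurable interval of length $1/8$. This variable is independent of $\cF_{t/2}$ and asymptotically $N(0,1/2)$. Therefore
$$
\P(Y_t\leq a(t)/16,\ T>t)\leq q(t/2)\Big(\frac1{8\sqrt\pi}+o(1)\Big)\leq\frac{q(t)}2.
$$

{\it Step 3: one good time produces the next.} Let $t$ be large and good, and $t\leq u\leq\xi_\delta$. By Step 2, \eqref{sub}, \eqref{Jb} and $|\delta|u\leq a(u)$,
$$
\frac{q(u)}{q(t)}\geq\frac12\,\P\Big(\min_{v\leq1}\Big(\frac{X_{uv}}{a(u)}-v\Big)>-\frac{a(t)}{32\,a(u)}\Big)-C\,\frac{b(t)}{a(t)}.
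$$
The distribution function of the minimum converges uniformly to that of $\min_{v\leq1}(\beta_v-v)$. The latter variable exceeds $-y$ with probability at least $cy$ for $0<y\leq1$. Hence there is $c_1>0$ with the following property. For every $L>1$ there is $t(L)\geq2$ such that, for good $t\geq t(L)$,
\begin{equation}\label{grow}
F(u)\geq c_1(u/t)^{1/4}F(t),\qquad t\leq u\leq Lt\wedge\xi_\delta.
\end{equation}
Fix $L$ with $c_1L^{1/4}\geq8$. For $u$ as in \eqref{grow} we have $\sup_{s\leq u}F(s)\leq2L^{3/4}F(t)$, and so $Q(u)\leq Cq(u)$.

If $Lt\leq\xi_\delta$, choose $t'\leq Lt$ with $F(t')\geq\frac12\sup_{s\leq Lt}F(s)$. Then $t'$ is good and $F(t')\geq4F(t)$. Since $t$ is good, $t'>t$; since $q$ is non-increasing, $t'\geq4t$. By induction, $Q\leq Cq$ on all of $[t,\xi_\delta]$.

{\it Step 4: a first good time.} For $x=\delta=0$ the function $F$ is unbounded. Indeed, otherwise $q(t)\leq Q(t)\leq Ct^{-3/4}$. Then \eqref{OS}, Step 1 and H\"older's inequality would give
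$$
\omega\,(1-q(t))\leq U(t)\leq\E(\bar X_t\,;\,T>t)\leq Ca(t)t^{-3/4}\to0,
$$
which is absurd. Choose $t^*$ with $F(t^*)>2t(L)^{3/4}$. By Lemma \ref{touch} and monotonicity in $x$, this inequality persists for all $x\geq0$ and $|\delta|\leq\delta_0$, if $\delta_0$ is small. We also require $\xi_{\delta_0}\geq t^*$. A time $t\leq t^*$ with $F(t)\geq\frac12\sup_{s\leq t^*}F(s)$ is good and exceeds $t(L)$. So Step 3 gives $Q\leq Cq$ on $[t^*,\xi_\delta]$. On $[1,t^*]$ we have $Q\leq1$ and $q\geq c$.
\end{proof}

Let $P^\nu_r$ be the semigroup of Brownian motion with drift $\nu$ killed on entering $(-\infty,0)$. Its density is $\e^{\nu(z-y)-\nu^2r/2}(p_r(z-y)-p_r(z+y))$, where $p_r$ is the Gaussian kernel. Differentiating at $y=0$ gives the entrance law
\begin{equation}\label{entr}
n_r^\nu(dz):=\frac{2z}{\sqrt{2\pi r^3}}\,\e^{-(z-\nu r)^2/2r}\,dz,\qquad z>0.
\end{equation}
Its total mass is
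$$
|n_r^\nu|=\sqrt{\frac2{\pi r}}\,\Psi(\nu\sqrt r),\qquad \Psi(v):=\int_0^\infty z\,\e^{-(z-v)^2/2}dz.
$$

\begin{proposition}\label{limit}
Let $t\to\infty$, with $x$ and $\delta$ varying in such a way that $t\leq\xi_\delta$, $x/a(t)\to0$ and $\delta t/a(t)\to\nu$. Then for every $r>0$, weakly as finite measures,
$$
\mu_r^t(dz):=\frac{\P(Y_{rt}/a(t)\in dz,\ T^{x,\delta}>rt)}{q_{x,\delta}(t)}\longrightarrow\frac{n_r^\nu(dz)}{|n_1^\nu|}.
$$
In particular, $q_{x,\delta}(rt)/q_{x,\delta}(t)\to r^{-1/2}\Psi(\nu\sqrt r)/\Psi(\nu)$.
\end{proposition}

\begin{proof}
Necessarily $\delta\to0$, so Proposition \ref{apriori} applies. For fixed $s\leq1$ and large $t$ it gives
$$
|\mu_s^t|\leq Cs^{-3/4},\qquad \int z^2\mu_s^t(dz)\leq Cs^{1/4}.
$$
Pass to a subsequence along which $\mu_s^t\to\mu_s$ for every $s=1/k$, $k\geq1$.

By \eqref{mom} and Lemma \ref{overlap}, $J_{st}/a(t)\to0$ in probability conditionally on $T^{x,\delta}>st$. So \eqref{sub} and Lemma \ref{FCLT} show that, under this conditioning,
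\begin{equation}\label{restart}
\Big(\frac{Y_{(s+u)t}}{a(t)},\ \frac{B_{(s+u)t}-B_{st}}{\sqrt t}\Big)_{u\geq0}\Rightarrow(Z+\beta_u+\nu u,\ B'_u)_{u\geq0},
\end{equation}
where $Z$ has law $\mu_s/|\mu_s|$ and $Z,\beta,B'$ are independent. The first passage time below $0$ is almost surely continuous at the limit path, and has no atom in $(0,\infty)$. Hence, along the subsequence, $\mu_r^t$ has a limit $\mu_r$ for every $r>0$, and $\mu_r=\mu_sP^\nu_{r-s}$ for $s=1/k<r$.

For bounded continuous $f$, Taylor's formula gives $P_v^\nu f(y)=y\,n_v^\nu(f)+O(y^2)$, uniformly in $y\geq0$ and $v\in[r/2,r]$. With $c_s:=\int y\,\mu_s(dy)$ we get
$$
\mu_r(f)=c_s\,n^\nu_{r-s}(f)+O(s^{1/4}),\qquad s\to0.
$$
The choice $r=1$, $f=1$ shows that $c_s\to1/|n_1^\nu|$. Thus $\mu_r=n_r^\nu/|n_1^\nu|$, whatever the subsequence.
\end{proof}

For the rest of this section $x=\delta=0$.

\medskip\noindent{\it Proof of Theorem \ref{thm1} (i), (ii) and (iv).} Regular variation is contained in Proposition \ref{limit}. Given $T>t$, the variable $X_t/a(t)$ converges in law to the density $z\e^{-z^2/2}$, whose mean is $\sqrt{\pi/2}$. By \eqref{mom} the means converge too, and $\E(\Phi_t\,|\,T>t)=o(a(t))$. Now \eqref{qU} follows from \eqref{OS}.

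Next, by \eqref{mom} and Lemma \ref{overlap},
$$
U(2t)-U(t)\leq\E\big(G_t+G(W_{t,2t})\,;\,T>t\big)\leq Cb(t)q(t).
$$
For $d\geq4$ this is $t^{-1/4+o(1)}$, which is summable along $t=2^k$. This proves (ii).

The It\^o measure is Markovian with entrance law $n_s^0$ and semigroup $P^0$, see \cite[Chapter XII]{RY}. So \eqref{restart}, restricted to $\{T>t\}$, gives the convergence in (iv) for the part of the paths after any time $s\in(0,1)$, with $B$ replaced by its increments. The initial part is negligible as $s\to0$, since \eqref{doub} and \eqref{mom} give, for $st\geq1$,
$$
\E\big(\bar X_{st}^4/a(t)^4+(B^*_{st})^4/t^2\ \big|\ T>t\big)\leq Cs^{5/4}.
$$
This proves (iv).\hfill$\square$

\medskip
In three dimensions $U$ is unbounded. Its growth can be computed because $\Phi$ is asymptotically a functional of the rescaled path, which by (iv) decouples from the time of death.

\begin{proposition}\label{incr}
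For $d=3$ we have $U(2t)-U(t)\sim2\sqrt{2\pi}\,\log2\;\sqrt t\,q(t)$.
\end{proposition}

\begin{proof}
Write $\P^t:=\P(\,\cdot\,|\,T>t)$, with expectation $\E^t$, and $B^t_u:=B_{tu}/\sqrt t$. Fix $s,\eta\in(0,1)$, let $g(z):=1/(|z|\vee\eta)$, and define for $1\leq r\leq2$
$$
H_r:=\frac1t\int_{W_{st,rt}}g\Big(\frac{z-B_{rt}}{\sqrt t}\Big)dz .
$$
For large $t$ and all such $r$,
$$
0\leq\Phi_{rt}-\sqrt t\,H_r\leq G_{st}+G^{\eta\sqrt t}(W_{st,2t}).
$$
By \eqref{doub} and \eqref{mom}, $\E^tG_{st}^4\leq Cs^{5/4}t^2$. If $Z\geq0$ depends only on the increments of $B$ after time $st$, then
\begin{equation}\label{ac}
\E^tZ\leq\frac{q(st)}{q(t)}\,\E Z\leq Cs^{-3/4}\,\E Z.
\end{equation}
Together with the last claim of Lemma \ref{overlap}, this yields
\begin{equation}\label{err}
\E^t\sup_{1\leq r\leq2}\big|\Phi_{rt}/\sqrt t-H_r\big|\leq C\big(s^{5/16}+s^{-3/4}\eta^{1/2}\big).
\end{equation}

Put $A_u:=V_{st,ut}/t$ for $u\geq s$. A point that enters $W_{st,\cdot}$ at time $ut$ is within distance $1$ of $B_{ut}$. As $g$ is bounded and Lipschitz,
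$$
H_r=\int_s^rg(B^t_u-B^t_r)\,dA_u+O\big(\eta^{-2}t^{-1/2}(1+A_2)\big).
$$
By Lemma \ref{FCLT}, $A_u\to\kappa(u-s)$ uniformly on $[s,2]$ in $\P$-probability. Also, $B^t$ is a standard Brownian motion under $\P$, so the integrands are equicontinuous in probability. Therefore
$$
\sup_{1\leq r\leq2}\Big|H_r-\kappa\int_s^rg(B_u^t-B_r^t)\,du\Big|\longrightarrow0
$$
in $\P$-probability, and in $L^1(\P)$ because $H_r\leq A_2/\eta$. By \eqref{ac} the $\P^t$-mean of this supremum tends to $0$ as well. Part (iv) of the theorem now gives
$$
\E^t(H_{T/t}\,;\,T\leq2t)\longrightarrow\kappa\int_1^2\frac{dr}{2r^{3/2}}\int_s^r\E\,g(B'_r-B'_u)\,du.
$$
Let $\eta\to0$ and then $s\to0$, and use \eqref{err}. Since $\kappa=2\pi$ and $\E|B'_v|^{-1}=\sqrt{2/(\pi v)}$, we find
$$
\frac{U(2t)-U(t)}{\sqrt t\,q(t)}=\E^t\Big(\frac{\Phi_T}{\sqrt t}\,;\,T\leq2t\Big)\longrightarrow\int_1^2\frac{4\sqrt{2\pi r}}{2r^{3/2}}\,dr=2\sqrt{2\pi}\,\log2 .
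$$
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1} (iii).} By \eqref{qU}, $U(t)\sim2\pi^{3/2}\sqrt{t\log t}\;q(t)$. Hence Proposition \ref{incr} gives
$$
\log U(2t)-\log U(t)\sim\frac{\sqrt2\,\log2}{\pi\sqrt{\log t}}.
$$
Summing over $t=2^k$ and using that $U$ is monotone, we obtain
\begin{equation}\label{U3}
\log U(t)\sim\frac{2\sqrt2}\pi\sqrt{\log t}.
\end{equation}
Inserting this in \eqref{qU} completes the proof of Theorem \ref{thm1}.\hfill$\square$

\medskip\noindent{\it Proof of Corollary \ref{cor1}.} By \eqref{mom}, $\P(|B_T|>r,\ s<T\leq2s)\leq Cs^2r^{-4}q(s)$ for $s\geq1$. Summing over dyadic $s$ and using \eqref{doub} gives, for $0<\eps<1$,
$$
\P(|B_T|>r,\ T\leq\eps r^2)\leq Cr^{-4}+C\eps^{5/4}q(r^2).
$$
By (i) and (iv),
$$
\frac{\P(|B_T|>r,\ T>\eps r^2)}{q(r^2)}\longrightarrow\int_\eps^\infty\P(\sqrt u\,|B_1|>1)\,\frac{du}{2u^{3/2}},
$$
and the integral tends to $\E|B_1|$ as $\eps\to0$.\hfill$\square$

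\section{Distribution of $T_m$ near the critical point}\label{S3}

We keep $d\geq3$, and write $m_c:=1/\kappa$ and $\delta:=\kappa-1/m$. Thus $\delta\sim\kappa^2(m-m_c)$ as $m\to m_c$. The drift becomes noticeable at the time $\xi=\xi_\delta$ defined in \eqref{xi}. The functions $q$ and $U$ still refer to the critical forager.

\begin{theorem}\label{thm2}
For every $r>0$,
\begin{equation}\label{cross}
\frac{\P(T_m>r\xi)}{q(\xi)}\longrightarrow\frac{\Psi(\pm\sqrt r)}{\sqrt r}\qquad\text{as }m\to m_c\pm.
\end{equation}
Moreover,
\begin{equation}\label{surv}
\P(T_m=\infty)\sim\frac{2U(\xi)}{\delta\,\xi}\quad(m\downarrow m_c),\qquad
\E T_m\sim\frac{U(\xi)}{|\delta|}\quad(m\uparrow m_c).
\end{equation}
\end{theorem}

The next corollary follows from Theorem \ref{thm1}, \eqref{U3} and monotonicity in $m$. For $d=3$ note that $\xi\sim16\pi^2\delta^{-2}\log(1/|\delta|)$.

\begin{corollary}
We have $\P(T_m=\infty)>0$ if and only if $m>m_c$, and $\E T_m<\infty$ if and only if $m<m_c$. As $m\to m_c$ from the appropriate side, for $d\geq4$,
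$$
\P(T_m=\infty)\sim\frac{2\,\E\Phi_T}{\sigma_d^2}\,\delta,\qquad \E T_m\sim\frac{\E\Phi_T}{|\delta|}.
$$
For $d=3$, both $\P(T_m=\infty)/\delta$ and $|\delta|\,\E T_m$ are of the form
$$
\exp\Big(\Big(\frac4\pi+o(1)\Big)\sqrt{\log(1/|\delta|)}\Big).
$$
\end{corollary}

\begin{remark}\label{link}
For the one-sided forager on the line with $m=1$, the joint law of the lifetime and of the final distance to the maximum is $dr\,n_r^{-1}(dz)$, see \cite[Corollary 2.8]{RSV}. In particular $r\mapsto\sqrt{2/(\pi r)}\,\Psi(-\sqrt r)$ is the probability density $f_1$ of that paper. So, in every dimension $d\geq3$, the subcritical limit in \eqref{cross} is $\sqrt{\pi/2}\,f_1(r)$. By Proposition \ref{limit}, the two-variable density describes in the same way the age and the stock of a slightly subcritical forager.
\end{remark}

Proposition \ref{limit} compares different times for one forager. To prove Theorem \ref{thm2} we must also compare different foragers over all the scales below $\xi$. We first bound the benefit of an extra stock.

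\begin{lemma}\label{stock}
(a) For $x\geq0$, $|\delta|\leq\delta_0$ and $1\leq t\leq\xi_\delta$ we have $q_{x,\delta}(t)\leq C(1+x)^2q_{0,\delta}(t)$.

(b) There is $\eta>0$ such that $q_{x,\delta}(t)\leq C(x/a(t))^{5/6}$ whenever $x\geq1$ and $|\delta|t\leq\eta a(t)$.
\end{lemma}

\begin{proof}
(a) Let $\tau_0:=0$ and $\tau_{i+1}:=\inf\{u>\tau_i\,;\,X_{\tau_i,u}+\delta(u-\tau_i)<0\}$. If $\tau_k<\infty$, then $Y_{\tau_k}\leq x-(k-1)\omega$ by \eqref{sub}. Hence $T^{x,\delta}\leq\tau_k$ for $k=\lfloor x/\omega\rfloor+2$. The strong Markov property and \eqref{doub} give
$$
q_{x,\delta}(t)\leq k\,q_{0,\delta}(t/k)\leq Ck^{7/4}q_{0,\delta}(t).
$$

(b) There is $\eta\in(0,1)$ such that
$$
q_{x,\delta}(u)\leq\Big(\frac{a(u/2)}{a(u)}\Big)^{5/6}q_{x,\delta}(u/2)\qquad\text{if }1\leq x\leq\eta a(u),\ |\delta|u\leq\eta a(u).
$$
Indeed, a sequence of counterexamples with $\eta\to0$ would contradict Proposition \ref{limit} with $\nu=0$, since $2^{-1/2}<2^{-5/12}$. Apply this inequality to $u=t,t/2,\dots$, stopping at the first $u$ with $a(u)<x/\eta$.
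\end{proof}

\begin{proposition}\label{compare}
If $t\to\infty$, $\eps>0$ and $\eps t/a(t)\to0$, then $q_{0,-\eps}(t)/q_{0,\eps}(t)\to1$.
\end{proposition}

\begin{proof}
Write $T^\pm:=T^{0,\pm\eps}$ and $q_\pm:=q_{0,\pm\eps}$, so that $T^-\leq T\leq T^+$. Fix $\rho\in(0,1)$ and $s_0\geq1$, and put $t':=(1-\rho)t$. Constants may depend on $\rho$ but not on $s_0$. At time $T^-$ the forager with drift $+\eps$ has stock $2\eps T^-$. By \eqref{sub},
\begin{equation}\label{SM}
\P(T^+>t\,|\,\cF_{T^-})\leq q_{2\eps T^-,\eps}(t')\qquad\text{on }\{T^-\leq\rho t\}.
\end{equation}
We split the event $\{T^-\leq\rho t,\ T^+>t\}$ into three parts.

First let $T^-\leq s_0$. We apply \eqref{sub} at time $2s_0$, then Lemma \ref{stock}(a) and \eqref{doub}. For large $t$ this part has probability at most
$$
Cq_+(t)\,\E\big((1+V_{2s_0})^2\,;\,T^-\leq s_0,\ T^+>2s_0\big),
$$
which is $o(q_+(t))$ by Lemma \ref{touch}.

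Next let $s_0<T^-\leq1/\eps$. By \eqref{SM} and Lemma \ref{stock}(a), this part has probability at most $q(s_0)\,q_{2,\eps}(t')\leq Cq(s_0)\,q_+(t)$.

Finally let $s<T^-\leq2s$, where $s=2^k/\eps\leq t$ and $k\geq0$. By \eqref{SM}, \eqref{doub} and Lemma \ref{stock}(b), the probability is at most
$$
q_+(s)\,q_{4\eps s,\eps}(t')\leq Cq_+(t)\Big(\frac{\eps t}{a(t)}\Big)^{5/6}\Big(\frac st\Big)^{\frac56-\frac34}.
$$
The sum over $k$ is $o(q_+(t))$.

Since $s_0$ is arbitrary, $q_+(t)\leq q_-(\rho t)+o(q_+(t))$. By Proposition \ref{limit}, $q_-(\rho t)\sim\rho^{-1/2}q_-(t)$. Let $\rho\uparrow1$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.} For fixed $s>0$ we have $|\delta|s\xi/a(s\xi)\to\sqrt s$. So Proposition \ref{compare} and a diagonal argument give
$$
\lim_{s\to0}\ \limsup_{\delta\to0}\Big|\frac{q_{0,\delta}(s\xi)}{q(s\xi)}-1\Big|=0.
$$
By Proposition \ref{limit},
$$
\frac{q_{0,\delta}(r\xi)}{q_{0,\delta}(s\xi)}\cdot\frac{q(s\xi)}{q(\xi)}\longrightarrow\frac{\Psi(\pm\sqrt r)}{\sqrt r\,\Psi(\pm\sqrt s)}.
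$$
As $\Psi(0)=1$, this proves \eqref{cross}.

For large times we use the bound
\begin{equation}\label{ar}
\frac{a(r\xi)}{|\delta|r\xi}=\frac{a(r\xi)}{r\,a(\xi)}\leq Cr^{-1/3},\qquad r\geq1.
\end{equation}
Let $\delta>0$ and $r\geq3$. If $r\xi<T_m<\infty$, then by \eqref{sub} either $J_\xi>a(\xi)$, or $|X_{\xi,\xi+v}|\geq\delta v/2$ for some $v\geq(r-1)\xi$. Given $T_m>\xi$, the first event has probability $o(1)$ by \eqref{mom} and Lemma \ref{overlap}. The second is independent of $\cF_\xi$. By Lemma \ref{FCLT} and \eqref{ar}, applied on dyadic ranges of $v$, it has probability at most $Cr^{-4/3}$. Hence
$$
0\leq q_{0,\delta}(r\xi)-\P(T_m=\infty)\leq\big(Cr^{-4/3}+o(1)\big)\,q_{0,\delta}(\xi).
$$
Since $\Psi(\sqrt r)/\sqrt r\to\sqrt{2\pi}$ as $r\to\infty$, we get $\P(T_m=\infty)\sim\sqrt{2\pi}\,q(\xi)$.

Let $\delta<0$ and $r\geq2$. If $T_m>r\xi$, then $\bar X_\xi+|X_{\xi,r\xi}|\geq ra(\xi)$. By \eqref{mom}, Lemma \ref{FCLT} and \eqref{ar}, $q_{0,\delta}(r\xi)\leq Cr^{-4/3}q_{0,\delta}(\xi)$. For $r\leq1$ we have \eqref{doub}. So we may integrate \eqref{cross} by dominated convergence, and Remark \ref{link} gives $\E T_m\sim\sqrt{\pi/2}\;\xi\,q(\xi)$.

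Both formulas in \eqref{surv} now follow from \eqref{qU} and \eqref{xi}.\hfill$\square$

\section{Joint distribution of $T_m$ and $B_{T_m}$ in the plane}\label{S4}

Now let $d=2$. Let $\gamma_s=\gamma_s(B)$ be the renormalized self-intersection local time, given formally by
$$
\gamma_s=\iint_{0\leq u<v\leq s}\big(\delta_0(B_v-B_u)-\E\,\delta_0(B_v-B_u)\big)\,du\,dv.
$$
It is a continuous centred process with $\gamma_0=0$. With $B^t_u:=B_{tu}/\sqrt t$ it satisfies $\gamma_{ts}(B)=t\gamma_s(B^t)$. Put $c_0:=1+C_E-\log2$, where $C_E$ is Euler's constant. The theorem of Le Gall \cite{LG88}, \cite[Chapter VIII]{LG92}, which contains Spitzer's expansion of the mean, reads after scaling
\begin{equation}\label{LG2}
\frac{\log^2t}{2\pi t}\Big(V_t-\frac{2\pi t}{\log t}\Big)-c_0+2\pi\gamma_1(B^t)\longrightarrow0\quad\text{in }L^2,\qquad t\to\infty.
\end{equation}

\begin{theorem}\label{thm3}
The random time
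$$
\tau:=\inf\{s>0\,;\,2\pi\gamma_s>s\log(1/s)\}
$$
is almost surely positive and has finite mean. With $n:=\exp(2\pi m+c_0)$ we have, as $m\to\infty$,
$$
\big(T_m/n,\ B_{T_m}/\sqrt n\big)\Rightarrow(\tau,B_\tau),\qquad \E T_m\sim n\,\E\tau.
$$
\end{theorem}

We have to make \eqref{LG2} uniform in time, and to exclude death on any of the many scales below $n$. One estimate serves both purposes. For $u\geq2$ and integers $j\geq0$ let
$$
R^u_s:=V_s-\frac{2\pi s}{\log u},\qquad
\Omega_j(u):=\sup\{R^u_t-R^u_s\,;\ 0\leq s\leq t\leq u,\ t-s\leq2^{-j}u\}.
$$

\begin{lemma}\label{osc}
We have $\|\Omega_j(u)\|_2\leq C2^{-j/4}u/\log^2u+C\sqrt u$.
\end{lemma}

\begin{proof}
If $v=2^{-k}u\geq2$, then $\log u\leq(1+k)\log v$, and \eqref{LG2} gives
$$
\|R^u_v\|_2\leq C2^{-k}(1+k)^2u/\log^2u.
$$
Let $k^*$ be the largest such $k$. An interval $[s,t]\subset[0,u]$ of length at most $2^{-j}u$ can be cut into dyadic subintervals of $[0,u]$, at most two from each generation $k\in[j,k^*]$, and at most two remainders. Each remainder lies in an interval of generation $k^*$. By subadditivity, $R_t^u-R_s^u$ is at most the sum of $V_{s',t'}-2\pi(t'-s')/\log u$ over these pieces $[s',t']$. The maximum modulus of this quantity over generation $k$ has $L^2$ norm at most $2^{k/2}\|R^u_v\|_2$. The remainders are bounded above by the largest volume in generation $k^*$, which has norm at most $C2^{k^*/2}\leq C\sqrt u$. Summing over $k$ proves the lemma.
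\end{proof}

\begin{lemma}\label{early}
We have $\lim_{\eta\to0}\limsup_{m\to\infty}\P(T_m\leq\eta n)=0$.
\end{lemma}

\begin{proof}
Let $u=2^j$ with $j\geq1$, and suppose that $k:=\log_2(n/u)\geq2$. Since $0<c_0<2\log2$,
$$
\frac{2\pi}{\log u}-\frac1m=\frac{2\pi(k\log2-c_0)}{\log u\,(\log n-c_0)}\geq c\,\frac{j\wedge k}{j^2}.
$$
If $u/2<T_m\leq u$, then $mV_{T_m}=T_m$ implies
$$
cu\,\frac{j\wedge k}{j^2}\leq-R^u_{T_m}\leq\Omega_0(u)+|R^u_u|.
$$
The right side has $L^2$ norm at most $Cu/j^2$. Hence $\P(u/2<T_m\leq u)\leq C(j^{-2}+k^{-2})$. As $T_m\geq\pi m$, only indices with $j\geq\log_2(\pi m)$ and $k\geq\log_2(1/\eta)-1$ contribute to $\P(T_m\leq\eta n)$. Summing over them gives the claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm3}.} Define
$$
Z^n_s:=\frac{\log n}n\,(mV_{ns}-ns)=\frac{m\log n}n\,R^n_{ns}-c_0s,\qquad Z_s:=s\log(1/s)-2\pi\gamma_s(B^n).
$$
The law of $(Z,B^n)$ does not depend on $n$. By \eqref{LG2}, $Z_s^n-Z_s\to0$ in $L^2$ for each $s$.

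Fix $L\geq1$. The processes $R^n$ and $R^{Ln}$ differ by a linear function of slope $O(1/\log^2n)$. So Lemma \ref{osc} shows that the upward oscillations of $Z^n$ over short subintervals of $[0,L]$ are uniformly small in probability. On a cell of a fine grid, $Z^n$ is therefore nearly bounded above by its value at the left end, and below by its value at the right end. Since $Z$ is continuous, we conclude that
\begin{equation}\label{unif}
\sup_{s\leq L}|Z^n_s-Z_s|\to0\quad\text{in probability}.
\end{equation}

For $\eps\geq0$ let $\tau_\eps:=\inf\{s>0\,;\,Z_s<\eps s\}$, so that $(\tau_0,B^n)$ has the law of $(\tau,B)$. The time $\tau_0$ is finite, because $\P(Z_s\geq0)=\P(2\pi\gamma_1\leq-\log s)\to0$ as $s\to\infty$. By scaling, $(Z_{\lambda s}/\lambda)_{s\geq0}$ has the law of $(Z_s-s\log\lambda)_{s\geq0}$. Thus $\tau_\eps$ has the law of $\e^{-\eps}\tau_0$. Since $\tau_\eps$ is monotone in $\eps$, it follows that $\tau_\eps\uparrow\tau_0$ almost surely as $\eps\downarrow0$.

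Fix $\eps,\eta>0$. The process $Z$ takes negative values before time $\tau_0+\eps$, and $Z_s\geq\eps\eta$ for $\eta\leq s\leq\tau_\eps$. By \eqref{unif}, with probability tending to one,
$$
T_m/n\leq\eta\qquad\text{or}\qquad\tau_\eps\leq T_m/n\leq\tau_0+\eps.
$$
By Lemma \ref{early}, $T_m/n-\tau_0\to0$ in probability, and $\tau_0>0$ almost surely. Since $B_{T_m}/\sqrt n=B^n_{T_m/n}$, the joint convergence follows.

It remains to show that $T_m/n$ is bounded in $L^2$. The variables
$$
\chi_i:=\frac{\log n}{n}\big(mV_{2(i-1)n,\,2in}-2n\big),\qquad i\geq1,
$$
are independent copies of $Z_2^n$. They are bounded in $L^2$, and $\E\chi_1\to-2\log2$. Let $S_k$ be their partial sums and $N:=\min\{k\,;\,S_k<0\}$. By subadditivity $T_m\leq2nN$. For $N':=N\wedge k$ and large $m$,
$$
|\E\chi_1|\,N'\leq|S_{N'}-N'\,\E\chi_1|+\Big(\sum_{i\leq N'}\chi_i^2\Big)^{1/2}.
$$
Wald's identities give $|\E\chi_1|\,\|N'\|_2\leq2\|\chi_1\|_2\,\|N'\|_2^{1/2}$. Letting $k\to\infty$, we get $\|N\|_2\leq C$. Hence $\E\tau<\infty$ and the means converge.\hfill$\square$

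\end{document}
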